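# Equidistribution and counting of common perpendiculars for continuous potentials on CAT(−1) spaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The subject of this paper is the distribution of the common perpendiculars between two convex subsets of a negatively curved space, weighted by a potential. Broise-Alamichel, Parkkonen and Paulin [BPP, Theo. 1.4, 11.1] proved that these arcs equidistribute, for bounded Hölder-continuous potentials on pinched Riemannian manifolds and for bounded potentials on metric graphs. We extend their theorem to all proper CAT(−1) spaces and to unbounded potentials. When the limit set is the whole boundary, we remove the regularity assumption entirely: a continuous potential only needs to have a finite mixing Gibbs measure. For general limit sets this fails, and we determine which moduli of continuity suffice.

Let $X$ be a proper CAT(−1) space and $\Gamma$ a nonelementary discrete group of isometries of $X$, with limit set $\Lambda$. Let $(g^t)_{t\in\mathbb R}$ be the geodesic flow on the space $\mathcal GX$ of geodesic lines, and $\Omega$ the set of lines with both endpoints in $\Lambda$. Let $F$ be a continuous $\Gamma$-invariant function on $\Omega$. A *Gibbs measure* for $F$, of *exponent* $\delta\in\mathbb R$, is a Radon measure $\tilde m$ with support $\Omega$, invariant under $\Gamma$ and the flow, with the following property. For every compact $K\subset X$ and every large enough $r$, there is $c\ge1$ such that
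$$
\frac1c\le\frac{\tilde m\{\ell' : d(\ell(s),\ell'(s))\le r\text{ for all }s\in[0,t]\}}{\exp\int_0^t(F(g^s\ell)-\delta)\,ds}\le c \tag{1.1}
$$
whenever $\ell\in\Omega$, $t\ge0$ and $\ell(0),\ell(t)\in\Gamma K$. We call it *finite and mixing* if the induced measure $m$ on $\Gamma\backslash\Omega$ is. The measures constructed in [BPP, §4.2] and [DT] satisfy (1.1).

Let $D^\pm$ be nonempty proper closed convex subsets of $X$ with locally finite $\Gamma$-orbits. Let $\operatorname{Perp}(t)$ be the set of $\Gamma$-orbits of common perpendiculars $\alpha$ from a translate of $D^-$ to a translate of $D^+$, of length $\lambda(\alpha)\le t$, counted with the usual multiplicities (see Section 7). We write $v^-_\alpha$ and $v^+_\alpha$ for the parametrisations of $\alpha$ by $[0,\lambda(\alpha)]$ and $[-\lambda(\alpha),0]$, taken modulo $\Gamma$ in the space $\check{\mathcal G}X$ of generalised geodesic lines. Let $\Delta_z$ be the Dirac mass at $z$, and put
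$$
\mathcal N_F(t)=\sum_{\alpha\in\operatorname{Perp}(t)}e^{\int_\alpha F}.
$$

When $X$ is geodesically complete, a *tempered potential* is a continuous $\Gamma$-invariant function on $\mathcal GX$ which depends only on the germ of the line at time $0$. On a manifold, this is an arbitrary invariant continuous function on the unit tangent bundle.

**Theorem 1.1.** *Assume that $X$ is geodesically complete and $\Lambda=\partial_\infty X$. Let $F$ be a tempered potential with a finite mixing Gibbs measure $m$ of exponent $\delta>0$. Then every convex set $D$ as above has skinning measures $\sigma_D^\pm$ such that, for all $D^\pm$ and for the weak-star convergence,*
$$
\lim_{t\to+\infty}\ \delta\,\|m\|\,e^{-\delta t}\sum_{\alpha\in\operatorname{Perp}(t)}e^{\int_\alpha F}\,\Delta_{v^-_\alpha}\otimes\Delta_{v^+_\alpha}=\sigma^+_{D^-}\otimes\sigma^-_{D^+}.
$$
*If the boundaries of $D^\pm$ have compact images in $\Gamma\backslash X$, then*
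$$
\lim_{t\to+\infty}e^{-\delta t}\,\mathcal N_F(t)=\frac{\|\sigma^+_{D^-}\|\,\|\sigma^-_{D^+}\|}{\delta\,\|m\|}.
$$

The measures $\sigma_D^\pm$ are constructed in Section 5. They vanish only if $\Lambda\subset\partial_\infty D$.

Recall that $F$ has the *Bowen property* if there are $r,c>0$ such that its integrals along two orbit segments which stay $r$-close differ by at most $c$. On a closed negatively curved manifold, this property is necessary for (1.1). It is also sufficient by [DT, Theo. A], the exponent is the topological pressure, and the measure is mixing by [Bab, Theo. 1]. Hence we have the following.

**Corollary 1.2.** *On a closed negatively curved manifold, the conclusions of Theorem 1.1 hold for every continuous potential with the Bowen property and positive pressure.*

For general $X$ and $\Gamma$, a common perpendicular need not extend to a line of $\Omega$, so its weight has to be tied to the values of $F$ on $\Omega$. The *admissible* potentials of Definition 2.2 are those for which this is the case. They may be unbounded, and may depend on the whole geodesic.

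**Theorem 1.3.** *For arbitrary $X$ and $\Gamma$, the conclusions of Theorem 1.1 hold for every admissible potential with a finite mixing Gibbs measure of positive exponent.*

The potentials with the HC-property of [BPP] are admissible, and for them we recover the skinning measures of [BPP]. Moreover, every continuous $\Gamma$-invariant function on $\Omega$ has an admissible extension. See Theorem 6.1 for a version with $\delta$ of any sign.

The assumption $\Lambda=\partial_\infty X$ cannot be dropped from Theorem 1.1, and without it Dini's condition is the exact threshold.

**Theorem 1.4.** *Let $\omega$ be a concave modulus of continuity.*

1. *If $\int_0^1\omega(r)\frac{dr}r<\infty$, then Theorem 1.1 holds with no assumption on $\Lambda$ for the potentials with modulus of continuity $\mathrm O(\omega)$.*
2. *Otherwise, every noncompact nonelementary convex cocompact hyperbolic surface carries a bounded potential $F$ with modulus $\mathrm O(\omega)$, with the Bowen property and with a finite mixing Gibbs measure of exponent $\delta>0$, such that $e^{-\delta t}\mathcal N_F(t)$ has no limit when $D^-$ lifts a funnel and $D^+$ is a point.*

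Let us compare these statements with earlier work.

- For $F=0$, see [Mar], [Rob], [OS] and [PP1].
- For Hölder-continuous potentials on pinched manifolds, the case of two points is in [PPS] and that of convex sets in [BPP]. The later paper [PP2] also assumes pinching, boundedness and Hölder-continuity. The abstract setting of [BCZZ] starts from continuous cocycles on the boundary.
- Under the Bowen property, Dilsavor and Thompson [DT] construct Gibbs measures on CAT(−1) spaces from quasi-conformal densities. Climenhaga, Thompson and Wang [CTW, Theo. B] estimate partition sums up to multiplicative constants. We know of no earlier exact asymptotics for geodesic arcs at this regularity.
- For expanding maps, the transfer operator of a Bowen potential is studied in [Wal2], and a continuous eigenfunction is obtained in [Eig]. These are one-sided statements, and we do not use them.

The arguments of [PPS] and [BPP] need the integrals of $F$ along two very close long geodesics to be almost equal. This is Walters's condition [Wal1], which is strictly stronger than Bowen's already for shifts [Wal3]. Our main step, Theorem 4.3, is that Walters's condition nevertheless holds in measure: along most long geodesics, the integral of $F$ is almost equal to its integral along *every* nearby line of $\Omega$. Control of every nearby line is needed, because the common perpendiculars lie in a null set. The proof starts from the envelope idea used by Quas [Qua] for bounded coboundaries, and adds an extremal argument to move both endpoints at once. Afterwards, mixing is used in the manner of Margulis and Roblin.

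## 2. Geometry and potentials

### 2.1. Generalised geodesic lines

We refer to [BPP, Chap. 2] for background. Fix $o\in X$ and put $|\gamma|=d(o,\gamma o)$. Let $\bar d$ be a distance defining the topology of $\overline X=X\cup\partial_\infty X$. We write $\beta_\xi(z,z')=\lim_{p\to\xi}d(z,p)-d(z',p)$ for the Busemann cocycle and $(\cdot|\cdot)_o$ for the Gromov product. The notation $a\asymp_R b$ means that $a/b$ lies between two positive constants which may depend on $R$.

The space $\check{\mathcal G}X$ consists of the continuous maps $w:\mathbb R\to X$ which are isometric on a closed interval and locally constant elsewhere. It is proper for the distance $d(w,w')=\int d(w(s),w'(s))e^{-2|s|}ds$. The endpoint maps $w\mapsto w_\pm\in\overline X$ are continuous. We put $\iota w(s)=w(-s)$. *Segments* and *rays* start at time $0$, and $\rho_z$ is the segment or ray from $o$ to $z\in\overline X$.

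We use the following standard comparison estimate. Let $w,w'$ be isometric on $[0,\lambda]$ and $[0,\lambda']$, with $d(w(0),w'(0))\le R$ and $d(w(\lambda),w'(\lambda'))\le R$. Then there is $s_0=\mathrm O_R(1)$ such that, for $s\in[0,\lambda]$,
$$
d(w(s),w'(s+s_0))+d(g^sw,g^{s+s_0}w')=\mathrm O_R\big(e^{-\min\{s,\lambda-s\}}\big).\tag{2.1}
$$
This also holds with $\lambda=\lambda'=\infty$ when $w_+=w'_+$.

Let $\Lambda^{(2)}$ be the set of pairs of distinct points of $\Lambda$. For $x=(\xi,\eta)\in\Lambda^{(2)}$, let $\ell_x$ be the line from $\xi$ to $\eta$ with $\beta_\eta(o,\ell_x(0))=0$. The map $(x,s)\mapsto g^s\ell_x$ identifies $\Lambda^{(2)}\times\mathbb R$ with $\Omega$, and $\gamma\ell_{\gamma^{-1}x}=g^{\beta_\eta(o,\gamma o)}\ell_x$.

**Lemma 2.1.** *For every compact $K\subset X$ there is $R$ such that, for all $z,z'\in\Gamma K$, some $\ell\in\Omega$ satisfies $d(\ell(0),z)\le R$ and $d(\ell(d(z,z')),z')\le R$.*

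**Proof.** Fix $\xi_1\ne\xi_2$ in $\Lambda$, and a continuous partition of unity $\chi_1+\chi_2=1$ on $\overline X$ with $\chi_i$ vanishing near $\xi_i$. Let $z\in\gamma K$ and $z'\in\gamma'K$. Choose $i,j$ with $\chi_i(\gamma^{-1}z')\ne0$ and $\chi_j(\gamma'^{-1}z)\ne0$. The Gromov products $(\gamma\xi_i|z')_z$ and $(\gamma'\xi_j|z)_{z'}$ are bounded in terms of $K$. If $d(z,z')$ is large, the line from $\gamma\xi_i$ to $\gamma'\xi_j$ therefore works. If $d(z,z')$ is bounded, the image under $\gamma$ of a fixed line works. □

### 2.2. Admissible potentials

For $K\subset X$ compact, let $\mathcal S_K$ be the set of $w\in\check{\mathcal G}X$ which are isometric near $0$ and have $w_\pm\in\Gamma K\cup\Lambda$. A *potential* is a $\Gamma$-invariant function $F$ on $\mathcal S=\bigcup_K\mathcal S_K$ which, for every $K$, is continuous on $\mathcal S_K$ and bounded on $\{w\in\mathcal S_K:w(0)\in K\}$. A tempered potential defines a potential: evaluate it on any line with the same germ as $w$. For a segment $\alpha$ of length $\lambda$, we put $\int_\alpha F=\int_0^\lambda F(g^s\alpha)\,ds$.

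**Definition 2.2.** A potential $F$ is *admissible* if, for every compact $K$ and every $\epsilon>0$, there is $T$ with the following property. For every segment $\alpha$ of length $\lambda$ with endpoints in $\Gamma K$, and all $T\le a\le b\le\lambda-T$, there are $\ell_1,\ell_2\in\Omega$ with $d(g^s\ell_i,g^s\alpha)<\epsilon$ for $s=a,b$ and
$$
\int_a^bF(g^s\ell_1)\,ds-\epsilon\ \le\ \int_a^bF(g^s\alpha)\,ds\ \le\ \int_a^bF(g^s\ell_2)\,ds+\epsilon .
$$

A ray from $\Gamma K$ to $\Lambda$ is a limit of such segments, so it has the same property, with $2\epsilon$ in place of $\epsilon$.

**Proposition 2.3.** *A potential $F$ is admissible in each of the following cases:*

1. *$F$ is tempered and $\Lambda=\partial_\infty X$;*
2. *$F$ is tempered and has the HC-property of* [BPP, Def. 3.13];
3. *$F$ has a modulus of continuity $\omega$ with $\int_0^1\omega(r)\frac{dr}r<\infty$, either on $\mathcal S$ or, if it is tempered, on $\mathcal GX$.*

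*Furthermore, every continuous $\Gamma$-invariant function on $\Omega$ extends to an admissible potential.*

**Proof.** In Case (1), let $\ell_1=\ell_2$ be a line extending $\alpha$. In the other two cases, let $\ell_1=\ell_2$ be given by Lemma 2.1 and synchronised with $\alpha$ by (2.1).

In Case (3), the two integrals differ by at most $2\int_T^\infty\omega(ce^{-s})\,ds$, which tends to $0$ as $T\to\infty$. When $F$ is tempered, we apply (2.1) to a line extending $\alpha$.

In Case (2), if $X$ is a tree, then $\alpha$ and $\ell_1$ coincide on $[a,b]$. Otherwise, the HC-property bounds the difference by a sum over $s=a,b$ of a fixed positive power of $d(\alpha(s),\ell_1(s))$, multiplied by a factor which is subexponential in $\min\{s,\lambda-s\}$. This also tends to $0$.

For the last claim, keep the notation of the proof of Lemma 2.1. Let $\chi\ge0$ be continuous on $X$, such that the functions $\chi\circ\gamma^{-1}$ form a locally finite partition of unity. For $z'\in\overline X$, define probability measures
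$$
\pi_{z,z'}=\sum_{\gamma,i}\chi(\gamma^{-1}z)\,\chi_i(\gamma^{-1}z')\,\Delta_{\gamma\xi_i}\quad(z\in X),\qquad \pi_{z,z'}=\Delta_z\quad(z\in\Lambda).
$$
Given $w\in\mathcal S$, choose $(\xi,\eta)$ with law $\pi_{w_-,w_+}\otimes\pi_{w_+,w_-}$. If $\xi\neq\eta$, let $\ell$ be the line from $\xi$ to $\eta$, parametrised as follows. If $w$ has an endpoint at infinity, require $d(\ell(s),w(s))\to0$ in that direction. Otherwise, with $w(s_0)$ the midpoint of $w$, require $\ell(s_0)$ to be the point of $\ell$ closest to $w(s_0)$. This construction commutes with $\Gamma$ and with the flow.

Let $F(w)$ be the expectation of $F(\ell)\,f(d(\ell(0),w(0)))$, taken to be $0$ when $\xi=\eta$. Here $f$ is continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty[$. If $w\in\mathcal S_K$ is long, then by the proof of Lemma 2.1 and by (2.1), every possible $\ell$ is exponentially close to $w$ away from the ends of $w$. Hence $F$ is continuous on $\mathcal S_K$, and the cutoff $f$ gives the required boundedness. For $T$ large, the integral $\int_a^bF(g^s\alpha)ds$ is an average of integrals $\int_a^bF(g^s\ell)ds$, which proves admissibility. □

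## 3. The product structure of Gibbs measures

In Sections 3 to 6, $F$ is an admissible potential and $\tilde m$ is a finite mixing Gibbs measure for $F$, of exponent $\delta\in\mathbb R$. When $w$ is isometric between the times $a$ and $b$, let
$$
\Phi(w;a,b)=\int_a^b(F(g^sw)-\delta)\,ds .
$$
By dominated convergence, this is continuous in $(w,a,b)$ as long as $w_\pm$ stay in a set $\Gamma K\cup\Lambda$. For $\gamma\in\Gamma$ and $t\ge0$, put
$$
p(\gamma)=e^{\Phi(\rho_{\gamma o};0,|\gamma|)},\qquad \Gamma_t=\{\gamma:\big||\gamma|-t\big|\le1\},
$$
$$
E_R(\gamma,t)=\{\ell\in\Omega:\ell(0)\in B(o,R),\ \ell(t)\in B(\gamma o,R)\}.
$$

**Lemma 3.1.**

1. *Let $b\ge0$, and let $w$ be a line of $\Omega$, a ray ending in $\Lambda$, or a segment of length $b$. If $w(0)\in B(o,R)$ and $w(b)\in B(\gamma o,R)$, then $e^{\Phi(w;0,b)}\asymp_Rp(\gamma)$.*
2. *If $\gamma o$ is within $R$ of $[o,\gamma\gamma'o]$, then $p(\gamma\gamma')\asymp_Rp(\gamma)p(\gamma')$.*
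3. *We have $\tilde m(E_R(\gamma,t))=\mathrm O_R(p(\gamma))$. There is $R_1$ such that $\tilde m(E_{R_1}(\gamma,t))\asymp p(\gamma)$ for $\gamma\in\Gamma_t$.*
4. *We have $\sum_{\gamma\in\Gamma_t}p(\gamma)=\mathrm O(1)$.*

**Proof.** For $R$ large, Lemma 2.1 provides a line as in (1) for every $\gamma$. Given two such lines, the dynamical ball of radius $r$ in (1.1) around either is contained in that of radius $r+\mathrm O(R)$ around the other. So their values of $\Phi$ differ by $\mathrm O_R(1)$.

For a segment or a ray, we remove pieces of bounded length at both ends, which changes $\Phi$ by $\mathrm O_R(1)$. Admissibility with $\epsilon=1$ then compares what is left with such lines. This applies in particular to $\rho_{\gamma o}$, and proves (1).

Assertion (2) follows from (1) by cutting a line in two, and (3) follows from (1) and (1.1). For fixed $t$, the sets $E_{R_1}(\gamma,t)$ have bounded overlap and lie in a fixed compact set, which gives (4). □

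Write $\tilde m=\hat m\otimes ds$. The measure $\hat m$ on $\Lambda^{(2)}$ is $\Gamma$-invariant and ergodic. The next lemma is a covering argument in the style of Sullivan. Compare [Cli] for Anosov diffeomorphisms. Define the shadows
$$
\mathcal O_R(\gamma)=\{\eta\in\Lambda:d(\rho_\eta(|\gamma|),\gamma o)<R\}.
$$
Let $\nu^\pm$ be the image under $\ell\mapsto\ell_\pm$ of the restriction of $\tilde m$ to $\{\ell:\ell(0)\in B(o,R_1)\}$.

**Lemma 3.2.** *The measures $\nu^\pm$ have support $\Lambda$ and are quasi-invariant under $\Gamma$. On $\Lambda^{(2)}$ we have $\hat m=H\,\nu^-\otimes\nu^+$, with $\ln H$ locally bounded. For every $L>0$, almost everywhere on $\mathcal O_L(\gamma)$,*
$$
\frac{d\gamma_*\nu^+}{d\nu^+}\asymp_L\frac1{p(\gamma)} .
$$

**Proof.** For every large enough $R$, we have three estimates.

(a) $\nu^\pm(\mathcal O_R(\gamma))\asymp_R p(\gamma^{\pm1})$. Indeed, the set of lines with $\ell(0)\in B(o,R_1)$ and $\ell_+\in\mathcal O_R(\gamma)$ lies between $E_{R_1}(\gamma,|\gamma|)$ and $E_{R+R_1}(\gamma,|\gamma|)$. The case of $\nu^-$ follows in the same way, using the invariance of $\tilde m$. In particular, $\nu^\pm$ have full support.

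(b) $\gamma_*\nu^\pm(\mathcal O_R(\gamma\gamma'))\asymp_Rp(\gamma'^{\pm1})$ when $|\gamma'|$ is large in terms of $\gamma$. Indeed, by (2.1), the set $\gamma^{-1}\mathcal O_R(\gamma\gamma')$ then lies between $\mathcal O_{R/3}(\gamma')$ and $\mathcal O_{3R}(\gamma')$.

(c) Let $Q\subset\Lambda^{(2)}$ be compact. If $\mathcal O_R(\gamma')\times\mathcal O_R(\gamma)\subset Q$ and $|\gamma|,|\gamma'|$ are large, then
$$
\hat m(\mathcal O_R(\gamma')\times\mathcal O_R(\gamma))\asymp_{R,Q}p(\gamma'^{-1}\gamma)\asymp_{R,Q}p(\gamma'^{-1})\,p(\gamma).
$$
Indeed, a line with endpoints in this rectangle passes within bounded distance of $\gamma'o$, $o$ and $\gamma o$. Conversely, by (2.1), a line passing within $R_1$ of $\gamma'o$ and then of $\gamma o$ has its endpoints in the rectangle. We then apply Lemma 3.1 (2) and (3).

Fix such an $R$, and let $\Lambda_R$ be the set of points lying in infinitely many $\mathcal O_R(\gamma)$. By ergodicity, almost every line has both endpoints in $\Lambda_R$. If $\mathcal O_R(\gamma)$ meets $\mathcal O_R(\gamma')$ and $|\gamma'|\ge|\gamma|$, then $\mathcal O_R(\gamma')\subset\mathcal O_{3R}(\gamma)$ by convexity. Selecting shadows greedily by increasing $|\gamma|$, we obtain for every open $U\subset\Lambda$ and every $N$ a family $(\gamma_i)$ with $|\gamma_i|\ge N$, such that the $\mathcal O_R(\gamma_i)$ are disjoint and
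$$
U\cap\Lambda_R\subset\bigcup_i\mathcal O_{3R}(\gamma_i)\subset U .
$$

Applying (a) and (c) with radii $R$ and $3R$ gives $\hat m(U^-\times U^+)\asymp_Q\nu^-(U^-)\nu^+(U^+)$ for all open rectangles in $Q$. By regularity and a monotone class argument, the two measures are locally comparable, which is the claim on $H$.

In the same way, (a), (b) and Lemma 3.1 (2) give $\gamma_*\nu^\pm(U)\asymp_L\nu^\pm(U)/p(\gamma^{\pm1})$ for all open $U\subset\mathcal O_L(\gamma)$. This is the last claim, and taking $L>2|\gamma|$ gives the quasi-invariance. □

Let $\kappa^\pm_\gamma=\ln\frac{d\gamma_*\nu^\pm}{d\nu^\pm}$. For $x=(\xi,\eta)\in\Lambda^{(2)}$, define the continuous functions
$$
c_\gamma(x)=\Phi(\ell_x;0,\beta_\eta(o,\gamma o)),\qquad A(g^s\ell_x)=\Phi(\ell_x;0,s).
$$
Then $c_{\gamma\gamma'}(x)=c_\gamma(x)+c_{\gamma'}(\gamma^{-1}x)$. For every line $\ell$ with endpoints $x$, and all $t$ and $\gamma$,
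$$
\Phi(\ell;0,t)=c_\gamma(x)-A(\ell)+A(\gamma^{-1}g^t\ell).\tag{3.1}
$$

**Lemma 3.3.** *There are locally bounded Borel functions $u,v$ on $\Lambda^{(2)}$ with $H=e^{u+v}$ such that, for all $\gamma$ and almost all $x=(\xi,\eta)$,*
$$
c_\gamma(x)=u(x)-u(\gamma^{-1}x)-\kappa^+_\gamma(\eta)=v(\gamma^{-1}x)-v(x)+\kappa^-_\gamma(\xi).\tag{3.2}
$$

**Proof.** Consider the cocycle $e_\gamma(x)=c_\gamma(x)+\kappa^+_\gamma(\eta)$. For $Q\subset\Lambda^{(2)}$ compact, it is essentially bounded on $Q\cap\gamma Q$, uniformly in $\gamma$. Indeed, when $\beta_\eta(o,\gamma o)\ge0$, its two terms are $\ln p(\gamma)+\mathrm O(1)$ and $-\ln p(\gamma)+\mathrm O(1)$, by Lemmas 3.1 and 3.2. In the other case, use $e_\gamma(x)=-e_{\gamma^{-1}}(\gamma^{-1}x)$.

Fix a compact set $Q_0$ of positive measure. By ergodicity,
$$
u(x)=\sup\{e_\gamma(x):\gamma^{-1}x\in Q_0\}
$$
is defined almost everywhere. It is locally bounded after a change on a null set, and satisfies the first equality. The invariance of $\hat m$ gives $\ln H(x)-\ln H(\gamma^{-1}x)=\kappa^-_\gamma(\xi)+\kappa^+_\gamma(\eta)$. So $v=\ln H-u$ satisfies the second equality. □

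## 4. Walters's condition holds in measure

For $x=(\xi,\eta)$ and $r>0$, let $\operatorname{osc}_r(x)$ be the larger of
$$
\operatorname*{ess\,sup}_{\bar d(\xi,\xi')<r}|u(\xi',\eta)-u(x)|\qquad\text{and}\qquad\operatorname*{ess\,sup}_{\bar d(\eta,\eta')<r}|v(\xi,\eta')-v(x)|,
$$
taken with respect to $\nu^-$ and $\nu^+$ respectively. Such partial essential suprema are measurable by Fubini's theorem.

**Lemma 4.1.** *For almost every $x$, we have $\operatorname{osc}_r(x)\to0$ as $r\to0$.*

**Proof.** Let $u^*(\xi,\eta)$ be the essential upper limit of $u(\xi',\eta)$ as $\xi'\to\xi$. It is upper semicontinuous in $\xi$. By (3.2), for almost every $\eta$, the function $\xi\mapsto u(x)-u(\gamma^{-1}x)$ agrees almost everywhere with a continuous one. Hence $u^*-u$ is $\Gamma$-invariant, and so is almost everywhere equal to a constant $c$.

Taking essential upper limits in $u=u^*-c$ and using semicontinuity gives $u^*\le u^*-c$. Thus $c\le0$, that is, $u^*\le u$ almost everywhere. The same argument applies to $-u$, and to $\pm v$ in the variable $\eta$. □

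Let $\mathbb P$ be a probability measure on $\{(\xi,\zeta,\eta,s):\xi,\zeta\ne\eta\}$, absolutely continuous with respect to $\nu^-\otimes\nu^-\otimes\nu^+\otimes ds$. We write
$$
x=(\xi,\eta),\qquad y=(\zeta,\eta),\qquad \ell=g^s\ell_x,\qquad k=g^s\ell_y .
$$
The lines $\ell$ and $k$ lie in the same strong stable leaf, so $d(g^t\ell,g^tk)\to0$ as $t\to+\infty$.

**Lemma 4.2.** *Let $V\subset\Lambda^{(2)}$ be open and nonempty, and let $\epsilon,\epsilon'>0$. There are $r>0$ and a compact set $K$ of lines with endpoints in $V$ with the following property. For every large $t$, with probability at least $1-\epsilon'$, there is $\gamma\in\Gamma$ such that*

- *$\gamma^{-1}g^t\ell$ and $\gamma^{-1}g^tk$ belong to $K$;*
- *$\operatorname{osc}_r(y)\le\epsilon$ and $\operatorname{osc}_r(\gamma^{-1}y)\le\epsilon$;*
- *$|u(\gamma^{-1}x)-u(\gamma^{-1}y)|\le\epsilon$.*

**Proof.** The laws of $\ell$ and $k$ are absolutely continuous with respect to $\tilde m$, and $m$ is finite and invariant. Hence a $\Gamma$-invariant set of small $m$-measure contains $g^t\ell$ or $g^tk$ with small probability, uniformly in $t$.

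By ergodicity, there is a compact set $K_0$ of lines with endpoints in $V$ such that $\Gamma K_0$ has almost full measure. Let $K$ be a compact neighbourhood of $K_0$ among these lines. By Lemma 4.1, for $r$ small, the lines of $K$ whose endpoints satisfy $\operatorname{osc}_r>\epsilon$ form a set whose $\Gamma$-orbit has small measure. The event $\operatorname{osc}_r(y)>\epsilon$ also has small probability.

So, with high probability, the first two properties hold for some $\gamma$, together with $\operatorname{osc}_r(\gamma^{-1}x)\le\epsilon$ and $\bar d(\gamma^{-1}\xi,\gamma^{-1}\zeta)<r$. Outside a null set, these last two inequalities give the third property. □

For $\ell\in\Omega$, let
$$
W_{r,t}(\ell)=\sup\big\{|\Phi(\ell';0,t)-\Phi(\ell;0,t)|:\ell'\in\Omega,\ d(\ell,\ell')<r,\ d(g^t\ell,g^t\ell')<r\big\}.
$$
This function is $\Gamma$-invariant and lower semicontinuous.

**Theorem 4.3.** *As $r\to0$ and $t\to+\infty$, the function $W_{r,t}$ tends to $0$ in $m$-measure.*

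**Proof.** We bound $\Phi(\ell';0,t)-\Phi(\ell;0,t)$ from above. The argument uses only (3.1), (3.2) and Lemma 4.2. These are unchanged when $\Phi,c,A,u,v,\kappa^\pm$ all change sign, so the lower bound follows as well.

Fix $\epsilon>0$ and $U=U^-\times U^+$, where $U^\pm$ are nonempty open subsets of $\Lambda$ with disjoint closures. On $U$, define
$$
h(\xi,\eta)=u(\xi,\eta)-\operatorname*{ess\,inf}_{\xi'\in U^-}u(\xi',\eta),\qquad M=\operatorname*{ess\,sup}_Uh ,
$$
so that $0\le h\le M$ almost everywhere. Let $h_*(x)$ be the essential lower limit of $h$ at $x$, in both variables. It is bounded and lower semicontinuous, and $h\ge h_*$ almost everywhere. With $M_*=\sup_Uh_*$, the set $V=\{h_*>M_*-\epsilon\}$ is open and nonempty.

**Step 1: An inequality with no exceptional set.** Let $x=(\xi,\eta)$ and $y=(\zeta,\eta)$ belong to $U$, with $\gamma^{-1}x$ and $\gamma^{-1}y$ in $V$. We claim that
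$$
c_\gamma(x)-c_\gamma(y)\le M+\epsilon.\tag{4.1}
$$
The assumptions define an open set of triples $(\xi,\zeta,\eta)$. For almost all of them, (3.2) gives
$$
c_\gamma(x)-c_\gamma(y)=h(x)-h(\gamma^{-1}x)+h(\gamma^{-1}y)-h(y)\le h(x)-M_*+\epsilon+M .
$$
Let $\epsilon'>0$. Since $h_*\le M_*$ everywhere, every nonempty open set of these triples contains a subset of positive measure on which $h(x)\le M_*+\epsilon'$. Thus $c_\gamma(x)-c_\gamma(y)\le M+\epsilon+\epsilon'$ on a dense set, and (4.1) follows by continuity.

**Step 2: Pairs which almost attain this bound.** By the definition of $M$, the set $Z$ of triples $(\xi,\zeta,\eta)\in U^-\times U^-\times U^+$ with
$$
u(x)-u(y)>M-\epsilon
$$
has positive measure. Let $\mathbb P$ be a probability measure equivalent to the product measure on $Z\times\mathbb R$. The law of $\ell$ is equivalent to the restriction of $\tilde m$ to a flow-invariant set of positive measure. By ergodicity, its image in $\Gamma\backslash\Omega$ is equivalent to $m$. It is therefore enough to prove the upper bound with $\mathbb P$-probability close to $1$.

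Fix $\epsilon'>0$, and let $r$, $K$ and $\gamma$ be given by Lemma 4.2. By (3.2),
$$
c_\gamma(x)-c_\gamma(y)\ge M-2\epsilon.\tag{4.2}
$$

**Step 3: Conclusion.** Let $\ell'\in\Omega$ satisfy $d(\ell,\ell')<r'$ and $d(g^t\ell,g^t\ell')<r'$. Let $x'=(\xi',\eta')$ be its pair of endpoints, and put $y'=(\zeta,\eta')$. If $r'$ is small enough, independently of $t$, then outside a further event of probability $\epsilon'$, every such $\ell'$ has the following properties:

- $x',y'\in U$ and $\gamma^{-1}x',\gamma^{-1}y'\in V$;
- $\bar d(\eta,\eta')<r$ and $\bar d(\gamma^{-1}\eta,\gamma^{-1}\eta')<r$;
- $|A(\ell')-A(\ell)|+|A(\gamma^{-1}g^t\ell')-A(\gamma^{-1}g^t\ell)|\le\epsilon$.

This follows from continuity at $\ell$ and uniform continuity near $K$.

The second equality in (3.2) and the bounds on $\operatorname{osc}_r$ give
$$
|c_\gamma(y')-c_\gamma(y)|\le2\epsilon\tag{4.3}
$$
for almost every $\eta'$ in the open set defined by the second item. As $c_\gamma$ is continuous, (4.3) holds for every such $\eta'$. Combining (4.1) for $(x',y')$ with (4.3) and (4.2), we get
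$$
c_\gamma(x')\le c_\gamma(y')+M+\epsilon\le c_\gamma(y)+M+3\epsilon\le c_\gamma(x)+5\epsilon .
$$
By (3.1), with probability at least $1-2\epsilon'$, we have $\Phi(\ell';0,t)\le\Phi(\ell;0,t)+6\epsilon$ for all these $\ell'$. □

## 5. Gibbs cocycles, Patterson measures and skinning measures

Let $T>R$. Suppose that $w(0)\in B(o,R)$, that $w_\pm\in X\cup\Lambda$, and that $w$ is isometric on $[0,T+R]$. Let $\tau_T(w)$ be the unique positive time at which $w$ is at distance $T$ from $o$. We define *truncated Gibbs cocycles* by
$$
C^+_T(w)=\Phi(w;0,\tau_T(w))-\Phi(\rho_{w_+};0,T)
$$
and, when $w$ is instead isometric on $[-T-R,0]$,
$$
C^-_T(w)=\Phi(w;-\tau_T(\iota w),0)-\Phi(\iota\rho_{w_-};-T,0).
$$

Let $\mathcal G^+$ be the union of $\Omega$ and the set of rays ending in $\Lambda$, and let $\mathcal G^-=\iota\mathcal G^+$. Let $\mathcal W_R(\gamma)$ be the set of pairs $(w,\lambda)$, where $\lambda\geq0$ and $w$ is a line of $\Omega$ or a segment of length $\lambda$, with $w(0)\in B(o,R)$ and $w(\lambda)\in B(\gamma o,R)$.

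**Proposition 5.1.** *Let $R\ge R_1$ and $\epsilon>0$. The following holds for every large enough $T$.*

1. *If $T'$ is large in terms of $T$, then for $\eta$ outside a set of $\nu^\pm$-measure at most $\epsilon$, we have $|C^\pm_{T'}(w)-C^\pm_T(w)|\le\epsilon$ for all $w\in\mathcal G^\pm$ with $w_\pm=\eta$ and $w(0)\in B(o,R)$.*
2. *There is $\mathcal B\subset\Gamma$ with $\limsup_{t\to\infty}\sum_{\gamma\in\mathcal B\cap\Gamma_t}p(\gamma)\le\epsilon$ such that, for all $\gamma\notin\mathcal B$ and $(w,\lambda)\in\mathcal W_R(\gamma)$,*
$$
\big|\Phi(w;0,\lambda)-\ln p(\gamma)-C^+_T(w)-C^-_T(\gamma^{-1}g^\lambda w)\big|\le\epsilon .
$$

**Proof.** Fix $\epsilon'>0$. By Theorem 4.3, there are $r>0$ and a compact set $K\subset\Omega$ such that, for $t$ large, the set
$$
G_t=\{\ell\in\Omega:W_{r,t}(\ell)\le\epsilon',\ \ell\in\Gamma K,\ g^t\ell\in\Gamma K\}
$$
has complement of $m$-measure at most $\epsilon'$. There is then $r'>0$ with the following property. Let $\ell\in G_t$, $|a|\le R$ and $|b-t|\le R$. Let $\ell'\in\Omega$ and $a'\le b'$ satisfy $d(g^a\ell,g^{a'}\ell')<r'$ and $d(g^b\ell,g^{b'}\ell')<r'$. Then
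$$
|\Phi(\ell;a,b)-\Phi(\ell';a',b')|\le2\epsilon'.\tag{5.1}
$$
Indeed, $b'-a'$ is close to $b-a$, so $g^{a'-a}\ell'$ is $r$-close to $\ell$ at the times $0$ and $t$. The remaining pieces have bounded length, and are controlled by the uniform continuity of $\Phi$ on compact sets.

(2) For $|\gamma|$ large and $(w,\lambda)\in\mathcal W_R(\gamma)$, put
$$
a_w=\tau_T(w),\qquad b_w=\lambda-\tau_T(\iota\gamma^{-1}g^\lambda w).
$$
Suppose that some $\ell\in E_{R_1}(\gamma,t)$ satisfies $g^T\ell\in G_{t-2T}$. Near the time $a_w$, the convex function $d(o,w(\cdot))$ has slope at least $\frac12$. Hence (2.1) gives $d(g^{a_w}w,g^{a_\ell}\ell)=\mathrm O_R(e^{-T})$, and similarly at $b_w$. If $w$ is a line, we apply (5.1) directly. If $w$ is a segment, we apply it to the two lines given by admissibility. For $T$ large, we obtain in both cases
$$
|\Phi(w;a_w,b_w)-\Phi(\ell;a_\ell,b_\ell)|\le3\epsilon'.
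$$
This holds in particular for $w=\rho_{\gamma o}$. Therefore
$$
|\Phi(w;a_w,b_w)-\Phi(\rho_{\gamma o};T,|\gamma|-T)|\le6\epsilon'\quad\text{for all }(w,\lambda)\in\mathcal W_R(\gamma).\tag{5.2}
$$

Let $\mathcal B$ be the set of $\gamma$ for which (5.2) fails. For $t$ large and $\gamma\in\mathcal B\cap\Gamma_t$, the set $E_{R_1}(\gamma,t)$ is contained in
$$
\{\ell:\ell(0)\in B(o,R_1),\ g^T\ell\notin G_{t-2T}\},
$$
which has measure $\mathrm O(\epsilon')$. Bounded overlap and Lemma 3.1 (3) give $\sum_{\gamma\in\mathcal B\cap\Gamma_t}p(\gamma)=\mathrm O(\epsilon')$, with a constant independent of $T$.

As $|\gamma|\to\infty$, the distances $\bar d(w_+,\gamma o)$ and $\bar d(\gamma^{-1}w_-,\gamma^{-1}o)$ tend to $0$ uniformly. So the contributions of the two end pieces of length $T$ of $\rho_{\gamma o}$ differ by $\mathrm o(1)$ from the terms subtracted in $C^+_T(w)$ and $C^-_T(\gamma^{-1}g^\lambda w)$. Adding a finite set to $\mathcal B$ and taking $\epsilon'$ small proves (2).

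(1) Suppose that some line $\ell$ with $\ell(0)\in B(o,R_1)$ and $\ell_+=\eta$ satisfies $g^T\ell\in G_{T'-T}$. The same comparison shows that the numbers $\Phi(w;\tau_T(w),\tau_{T'}(w))$, for $w$ as in (1), lie within $6\epsilon'$ of each other. One such $w$ is $\rho_\eta$, so $|C^+_{T'}(w)-C^+_T(w)|\le6\epsilon'$. By the definition of $\nu^+$, the remaining $\eta$ form a set of measure $\mathrm O(\epsilon')$. The case of $C^-$ is symmetric. □

**Theorem 5.2.** *There are locally bounded Borel functions $C^\pm$ on $\mathcal G^\pm$ such that, for every $R$,*
$$
\sup\{|C_T^\pm(w)-C^\pm(w)|:w\in\mathcal G^\pm,\ w_\pm=\eta,\ w(0)\in B(o,R)\}\longrightarrow0\tag{5.3}
$$
*in $\nu^\pm$-measure as $T\to+\infty$. There are finite measures $\mu^\pm$, equivalent to $\nu^\pm$, such that*
$$
d\tilde m(\ell)=e^{C^-(\ell)+C^+(\ell)}\,d\mu^-(\ell_-)\,d\mu^+(\ell_+)\,ds\tag{5.4}
$$
*and, for all $\gamma$ and almost all $\ell$,*
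$$
\frac{d\gamma_*\mu^\pm}{d\mu^\pm}(\ell_\pm)=e^{C^\pm(\ell)-C^\pm(\gamma^{-1}\ell)}.\tag{5.5}
$$

**Proof.** Proposition 5.1 (1) is a Cauchy criterion for (5.3). Hence the limit $C^+$ exists, and along some sequence $T_n\to\infty$ the convergence holds for almost every $\eta$ and all $R$. We set $C^+=0$ over the exceptional $\eta$.

By mixing, almost every line satisfies $\ell(T_n)\in\Gamma B(o,R_1)$ for infinitely many $n$. Otherwise a set of positive measure would avoid a fixed set of positive measure at all large times $T_n$. Take such a line with $\ell(0)\in B(o,R_1)$ and $\ell_+=\eta$. For these $n$, Lemma 3.1 (1) gives $C^+_{T_n}(w)=\mathrm O_R(1)$ for all $w$ as in (5.3). So $C^+$ is locally bounded, after a further null set of $\eta$ is discarded. We construct $C^-$ in the same way. By definition, for almost all endpoints,
$$
C^+(\ell)-C^+(g^t\ell)=\Phi(\ell;0,t)=C^-(g^t\ell)-C^-(\ell).\tag{5.6}
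$$

For a line $\ell$ with endpoints $x$, put $\theta^+(\ell)=u(x)-A(\ell)$ and $\theta^-(\ell)=v(x)+A(\ell)$. These functions also satisfy (5.6). By (3.1) and (3.2),
$$
\theta^\pm(\ell)-\theta^\pm(\gamma^{-1}\ell)=\kappa^\pm_\gamma(\ell_\pm).\tag{5.7}
$$

We claim that $\theta^\pm-C^\pm$ is almost everywhere a function of $\ell_\pm$ alone. Apply Lemma 4.2 with $V=\Lambda^{(2)}$ and with $\mathbb P$ equivalent to the full product measure. For the element $\gamma$ that it provides at time $T$,
$$
\Phi(\ell;0,T)-\Phi(k;0,T)=\theta^+(\ell)-\theta^+(k)-\big(\theta^+(\gamma^{-1}g^T\ell)-\theta^+(\gamma^{-1}g^Tk)\big).
$$
The last bracket is small with high probability, by that lemma and the continuity of $A$. The numbers $\tau_T(\ell)-T$ and $\tau_T(k)-T$ have the same finite limit, and $\gamma^{-1}g^T\ell$, $\gamma^{-1}g^Tk$ are close points of a compact set. So the left-hand side differs from $C_T^+(\ell)-C_T^+(k)$ by a quantity which tends to $0$ in probability. Thus $C^+(\ell)-C^+(k)=\theta^+(\ell)-\theta^+(k)$ almost surely. With (5.6), this proves the claim for the sign $+$. For the other sign, reverse time and use $v$ and the strong unstable leaves.

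Define $\mu^\pm=e^{\theta^\pm-C^\pm}\nu^\pm$. The densities are bounded, since they can be computed on a fixed compact set of lines. Equation (5.4) follows from $H=e^{\theta^-+\theta^+}$, and (5.5) follows from (5.7). □

Let $D$ be a nonempty proper closed convex subset of $X$. Its outer unit normal bundle $\partial^1_+D$ is the set of rays $\rho$ with $d(\rho(s),D)=s$ for all $s\ge0$, and $\partial^1_-D=\iota\,\partial^1_+D$. The map $\rho\mapsto\rho_\pm$ is a homeomorphism from $\partial^1_\pm D$ to $\partial_\infty X-\partial_\infty D$, whose inverse we denote by $P^\pm_D$. The *skinning measures* of $D$ are the Radon measures on $\partial^1_\pm D$ given by
$$
d\tilde\sigma^\pm_D(\rho)=e^{C^\pm(\rho)}\,d\mu^\pm(\rho_\pm).
$$

**Remark 5.3.** Suppose that $F$ has the HC-property and that $\tilde m$ is the Gibbs measure of [BPP]. Then $C^\pm_T(w)$ converges everywhere to the Gibbs cocycle $C^\pm_{w_\pm}(o,w(0))$ of [BPP, §3.4]. Equation (5.5) says that $\mu^\pm$ are the members at $o$ of Patterson densities, which are unique up to scalars by [BPP, Coro. 4.7]. Equation (5.4) fixes the product of the two scalars. So $\tilde\sigma^+_{D^-}\otimes\tilde\sigma^-_{D^+}$ is the same measure as in [BPP].

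## 6. Equidistribution of common perpendicular arcs

Let $D^\pm$ be nonempty proper closed convex subsets of $X$. When the closures of $D^-$ and $\gamma D^+$ in $\overline X$ are disjoint, let $\alpha^-_\gamma$ be the common perpendicular from $D^-$ to $\gamma D^+$, let $\lambda_\gamma$ be its length, and put $\alpha^+_\gamma=\gamma^{-1}g^{\lambda_\gamma}\alpha^-_\gamma$. Sums involving these objects range over such $\gamma$.

**Theorem 6.1.** *For the weak-star convergence on $\check{\mathcal G}X\times\check{\mathcal G}X\times\mathbb R$,*
$$
\lim_{t\to+\infty}\|m\|\sum_\gamma e^{\int_{\alpha^-_\gamma}(F-\delta)}\,\Delta_{\alpha^-_\gamma}\otimes\Delta_{\alpha^+_\gamma}\otimes\Delta_{\lambda_\gamma-t}=\tilde\sigma^+_{D^-}\otimes\tilde\sigma^-_{D^+}\otimes ds .
$$
*If $\delta>0$, then*
$$
\lim_{t\to+\infty}\delta\,\|m\|\,e^{-\delta t}\sum_{\gamma\,:\,\lambda_\gamma\le t}e^{\int_{\alpha^-_\gamma}F}\,\Delta_{\alpha^-_\gamma}\otimes\Delta_{\alpha^+_\gamma}=\tilde\sigma^+_{D^-}\otimes\tilde\sigma^-_{D^+}.
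$$

**Proof. Step 1: Mixing.** Let $\varphi_1,\varphi_2$ be continuous functions with compact support on $\Omega$, and put $\psi_i=\varphi_ie^{-C^--C^+}$. Choose $R\ge R_1$ such that the lines in their supports have footpoints in $B(o,R)$. Writing $k=\gamma^{-1}g^t\ell$, mixing gives
$$
\sum_\gamma\int\psi_1(\ell)\,\psi_2(k)\,d\tilde m(\ell)\longrightarrow\frac{\tilde m(\psi_1)\,\tilde m(\psi_2)}{\|m\|}.\tag{6.1}
$$

Restrict the product of $\tilde m$ and the counting measure to the pairs $(\ell,\gamma)$ with $\ell\in\operatorname{supp}\varphi_1$ and $k\in\operatorname{supp}\varphi_2$. The distributions of $\ell$ and $k$ are then bounded by a constant times $\tilde m$. The mass of a given $\gamma$ is $\mathrm O(p(\gamma))$, and it vanishes unless $\big||\gamma|-t\big|\le2R$. On this set of pairs, the function
$$
\Theta=\Phi(\ell;0,t)-\ln p(\gamma)-C^+(\ell)-C^-(k)
$$
is uniformly bounded, by Lemma 3.1 (1). By Proposition 5.1 (2) and (5.3), for every $\epsilon>0$, the mass of $\{|\Theta|>\epsilon\}$ tends to $0$ as $t\to\infty$. Hence we may insert the factor $e^{-\Theta}$ in (6.1) without changing the limit.

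By (5.4), (5.6) and (5.5),
$$
\psi_1(\ell)\,\psi_2(k)\,e^{-\Theta}\,d\tilde m(\ell)=p(\gamma)\,\varphi_1(\ell)\,\varphi_2(k)\,d\mu^-(\ell_-)\,d\gamma_*\mu^+(\ell_+)\,ds .
$$
Therefore $\sum_\gamma p(\gamma)J_t(\gamma)$ has the limit (6.1), where
$$
J_t(\gamma)=\iiint\varphi_1(\xi,\gamma\eta,s)\,\varphi_2\big(\gamma^{-1}\xi,\eta,s+t-\beta_\eta(\gamma^{-1}o,o)\big)\,d\mu^-(\xi)\,d\mu^+(\eta)\,ds .
$$

**Step 2: Equidistribution of orbit points.** We prove that, on $\overline X\times\overline X\times\mathbb R$,
$$
\|m\|\sum_\gamma p(\gamma)\,\Delta_{\gamma^{-1}o}\otimes\Delta_{\gamma o}\otimes\Delta_{|\gamma|-t}\ \overset{*}{\rightharpoonup}\ \mu^-\otimes\mu^+\otimes ds.\tag{6.2}
$$
Take $f_i\in C_c(\Lambda^{(2)})$ and $b_i\in C_c(\mathbb R)$, and let
$$
\varphi_1(\xi,\eta,s)=f_1(\xi,\eta)\,b_1(s),\qquad\varphi_2(\xi,\eta,s)=f_2(\xi,\eta)\,b_2(s-2(\xi|\eta)_o).
$$
Consider a sequence of pairs $(t,\gamma)$ with $t\to\infty$ and $(\gamma^{-1}o,\gamma o,|\gamma|-t)\to(\xi_0,\eta_0,s_0)$.

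If $\xi\ne\eta_0$ and $\eta\ne\xi_0$, then $\gamma\eta\to\eta_0$ and $\gamma^{-1}\xi\to\xi_0$. Since $\beta_\eta(\gamma^{-1}o,o)=|\gamma|-2(\gamma^{-1}o|\eta)_o$, the integrand of $J_t(\gamma)$ tends to
$$
f_1(\xi,\eta_0)\,f_2(\xi_0,\eta)\,b_1(s)\,b_2(s-s_0).
$$
If $\xi=\eta_0$ or $\eta=\xi_0$, the integrand is eventually zero. Indeed, when it is nonzero, the line from $\xi$ to $\gamma\eta$ passes near $o$ and then near $\gamma o$. This again forces $\gamma\eta\to\eta_0$ and $\gamma^{-1}\xi\to\xi_0$, whereas the $f_i$ vanish near the diagonal.

By dominated convergence, $J_t(\gamma)\to\bar f_2(\xi_0)\,\bar f_1(\eta_0)\,b(s_0)$, where
$$
\bar f_1=\int f_1(\xi,\cdot)\,d\mu^-(\xi),\qquad\bar f_2=\int f_2(\cdot,\eta)\,d\mu^+(\eta),\qquad b(s_0)=\int b_1(s)b_2(s-s_0)\,ds.
$$
Extend the $\bar f_i$ continuously to $\overline X$. By compactness, $J_t(\gamma)-\bar f_2(\gamma^{-1}o)\bar f_1(\gamma o)b(|\gamma|-t)$ tends to $0$ uniformly in $\gamma$. It vanishes unless $|\gamma|-t$ is bounded.

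By Lemma 3.1 (4), the measures in (6.2) are locally bounded. Their limit points are supported on $\Lambda\times\Lambda\times\mathbb R$, and by Step 1 they give the function $\bar f_2\otimes\bar f_1\otimes b$ the integral
$$
\tilde m(\psi_1)\,\tilde m(\psi_2)=\mu^-(\bar f_2)\,\mu^+(\bar f_1)\int b\,ds .
$$
As $\mu^\pm$ have full support, the $\bar f_i$ can be arbitrary continuous functions on $\Lambda$. The functions $b$ approximate every element of $C_c(\mathbb R)$. This proves (6.2).

**Step 3: Limits of common perpendiculars.** Let $(\gamma^{-1}o,\gamma o)\to(\xi,\eta)\in\Lambda\times\Lambda$ along a sequence.

Suppose that $\eta\notin\partial_\infty D^-$ and $\xi\notin\partial_\infty D^+$. Then $\gamma\overline{D^+}$ converges uniformly to $\eta$, and $\gamma^{-1}\overline{D^-}$ converges uniformly to $\xi$. So the common perpendicular eventually exists. By the continuity of the closest point maps, $\alpha^-_\gamma$ and $\alpha^+_\gamma$ tend to $\rho=P^+_{D^-}(\eta)$ and $\rho'=P^-_{D^+}(\xi)$, and
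$$
|\gamma|-\lambda_\gamma\longrightarrow L(\xi,\eta)=\beta_\eta(o,\rho(0))+\beta_\xi(o,\rho'(0)).
$$

Conversely, suppose that the $\alpha^\pm_\gamma$ exist and stay in a compact set. Their limit points are normal rays with endpoints $\eta$ and $\xi$, so $\eta\notin\partial_\infty D^-$ and $\xi\notin\partial_\infty D^+$.

**Step 4: Conclusion.** Let $\psi$ be a continuous function with compact support on $\check{\mathcal G}X\times\check{\mathcal G}X\times\mathbb R$. Choose $R\ge R_1$ such that the footpoints in its support lie in $B(o,R)$. Let $c$ bound $|\Phi(w;0,\lambda)-\ln p(\gamma)|$ on all the sets $\mathcal W_R(\gamma)$, as well as $|C^+(w)|+|C^-(w')|$ for footpoints in $B(o,R)$. With $[\,\cdot\,]_c$ the truncation to $[-c,c]$, put
$$
\psi_T(w,w',s)=\psi(w,w',s)\,\exp\big[C^+_T(w)+C^-_T(w')\big]_c .
$$

Fix $\epsilon>0$ and take $T$ large. By Proposition 5.1 (2) and Lemma 3.1 (4), for $t$ large,
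$$
\sum_\gamma e^{\Phi(\alpha^-_\gamma;0,\lambda_\gamma)}\psi(\alpha^-_\gamma,\alpha^+_\gamma,\lambda_\gamma-t)=\sum_\gamma p(\gamma)\,\psi_T(\alpha^-_\gamma,\alpha^+_\gamma,\lambda_\gamma-t)+\mathrm O(\epsilon),
$$
with a constant independent of $T$. The function
$$
\Psi_T(\xi,\eta,s)=\psi_T\big(P^+_{D^-}(\eta),P^-_{D^+}(\xi),s-L(\xi,\eta)\big),
$$
extended by $0$ where it is undefined, is continuous with compact support on $\Lambda\times\Lambda\times\mathbb R$. Extend it to such a function on $\overline X\times\overline X\times\mathbb R$. By Step 3 and the continuity of $C^\pm_T$,
$$
\psi_T(\alpha^-_\gamma,\alpha^+_\gamma,\lambda_\gamma-t)-\Psi_T(\gamma^{-1}o,\gamma o,|\gamma|-t)\longrightarrow0
$$
uniformly in $\gamma$, the first term being $0$ when there is no common perpendicular. By (6.2), the right-hand sum above tends to $\|m\|^{-1}\int\Psi_T\,d\mu^-d\mu^+ds$.

As $T\to\infty$, this integral tends to $\int\psi\;d\tilde\sigma^+_{D^-}\,d\tilde\sigma^-_{D^+}\,ds$, by (5.3) and bounded convergence. This proves the first claim.

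For the second claim, integrate the last variable against $\delta e^{\delta s}\mathbf 1_{s\le0}$, which has integral $1$. By Lemma 3.1 (1) and (4), the range $s\le-S$ contributes $\mathrm O(e^{-\delta S})$, uniformly in $t$. □

## 7. Equidistribution and counting in quotient spaces

Assume now that the orbits of $D^\pm$ are locally finite, and write $\Gamma_D$ for the stabiliser of $D$. The elements of $\operatorname{Perp}(t)$ are the double cosets $\Gamma_{D^-}\gamma\,\Gamma_{D^+}$ with $\lambda_\gamma\le t$. Each has multiplicity $1/\operatorname{Card}(\Gamma_{D^-}\cap\gamma\Gamma_{D^+}\gamma^{-1})$.

The sums in Theorem 6.1 are invariant under $G=\Gamma_{D^-}\times\Gamma_{D^+}$. Taking one of the two sets to be $\{o\}$ shows that $\tilde\sigma^\pm_D$ is $\Gamma_D$-invariant. We let $\sigma^\pm_D$ be the image in $\Gamma\backslash\check{\mathcal G}X$ of the measure that it induces on $\Gamma_D\backslash\partial^1_\pm D$.

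**Proof of Theorems 1.3, 1.1 and 1.4 (1).** Take a continuous function with compact support on $(\Gamma\backslash\check{\mathcal G}X)^2$, and lift it to the closed set of pairs with footpoints in $D^-\times D^+$. By local finiteness, the support of the lift is compact modulo $G$. So the lift is the sum of the $G$-translates of a continuous function with compact support. Applying Theorem 6.1 to this last function, and grouping the elements $\gamma$ by double cosets, gives the equidistribution statement.

If the boundaries of $D^\pm$ have compact images, all the measures involved are supported in one compact set. Their total masses then converge. This proves Theorem 1.3, and the other two statements follow by Proposition 2.3. □

**Remark 7.1.** The counting statement needs an assumption preventing escape of mass. Finiteness of the two skinning measures, which is assumed in [BPP, Theo. 1.5], is not sufficient.

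Consider a one-ended infinite ladder graph whose edges have length $1$, except for the first rung, of length $\sqrt2$. Give conductance $1$ to the edges of the first square and $0$ to the others. Then $\delta\ge1>\ln2$, while there are $\mathrm O(2^k)$ paths of $k$ edges without backtracking from a given vertex. Cutting the paths in Patterson's construction at their first visit to the first square shows that the Patterson masses at the $n$-th rung decay exponentially in $n$. So the Gibbs measure is finite and mixing by [BPP, Prop. 4.15, Theo. 4.9], and the two rails have finite nonzero skinning measures. Yet they have infinitely many common perpendiculars of length $1$ and weight $1$.

**Proof of Theorem 1.4 (2).** Let $X=\mathbb H^2_{\mathbb R}$, let $\Gamma$ be the group of the surface, and let $(h^s)$ be the stable horocycle flow. Define
$$
\varrho(\ell)=\inf\{|s|:(h^s\ell)_-\in\Lambda\}.
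$$
This function is $\Gamma$-invariant, vanishes on $\Omega$, and satisfies $\varrho(g^t\ell)=e^{-t}\varrho(\ell)$. If $\ell$ is the image under $g\in\operatorname{PSL}_2(\mathbb R)$ of the line $t\mapsto ie^t$, then $\varrho(\ell)$ is the Euclidean distance from $0$ to $g^{-1}\Lambda$. Hence $\min\{\varrho,1\}$ is Lipschitz.

For $t\ge0$, put $\Xi(t)=\cos\big(\int_0^t\omega(e^{-s})\,ds\big)$. Define $F=\phi(\min\{\varrho,1\})$, where $\phi(0)=0$ and
$$
\phi(r)=\Xi'(-\ln r)=-\omega(r)\sin\Big(\int_r^1\omega(s)\frac{ds}s\Big)\qquad(0<r\le1).
$$
For $0<r<r'\le1$, concavity gives
$$
|\phi(r')-\phi(r)|\le\omega(r'-r)+\omega(r)\min\Big\{2,\ \omega(1)\frac{r'-r}r\Big\}=\mathrm O(\omega(r'-r)).
$$
So $F$ is bounded and has modulus of continuity $\mathrm O(\omega)$.

The integral of $F$ along any segment is a difference of two values of $\Xi$, so $F$ has the Bowen property. Since $F$ vanishes on $\Omega$, the Bowen-Margulis measure is a finite mixing Gibbs measure for $F$. Its exponent is the critical exponent $\delta>0$ of $\Gamma$.

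Let $D^-$ be a closed half-plane lifting a funnel, and let $D^+$ be a point. A line $\ell$ leaving $D^-$ perpendicularly at time $0$ can be normalised to $t\mapsto ie^t$, with $D^-=\{|z|\le1\}$. Then $\Lambda$ contains $\pm1$ and misses $]-1,1[$, so $\varrho(\ell)=1$. Therefore $\int_\alpha F=\Xi(\lambda(\alpha))-1$ for every common perpendicular $\alpha$.

By Theorem 1.3 for the zero potential, $\mathcal N_0(t)\sim c\,e^{\delta t}$ with $c>0$. As $\Xi$ is bounded and $\Xi'$ tends to $0$, it follows that
$$
\mathcal N_F(t)\sim c\,e^{\Xi(t)-1}\,e^{\delta t}.
$$
Since $\int_0^\infty\omega(e^{-s})\,ds=\infty$, the function $\Xi$ takes both values $\pm1$ at arbitrarily large times. Hence $e^{-\delta t}\mathcal N_F(t)$ has no limit. □
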